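\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\yy}{\mathfrak{y}}
\newcommand{\X}{\blacksquare}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\begin{document}
\title{Primality of polyominoes is a vertex count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the polyominoes, with any number of holes, whose polyomino ideal is prime, and those whose coordinate ring is Cohen--Macaulay. We deduce that every prime polyomino is Cohen--Macaulay and Koszul. We also show that the zig-zag walk conjecture is true for polyominoes with one hole and false for polyominoes with two holes.
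\end{abstract}

\maketitle

\section*{Introduction}

To a finite collection $\Pc$ of cells of the plane, Qureshi \cite{Q} attached the ideal $I_\Pc$ of its inner $2$-minors and the quotient ring $K[\Pc]$. A basic problem is to decide from the shape of $\Pc$ whether $I_\Pc$ is prime. Qureshi, Shibuta and Shikama \cite{QSS} proved that for a simple polyomino, that is, one without holes, $K[\Pc]$ is the edge ring of a bipartite graph and is a Koszul normal Cohen--Macaulay domain. Primality in this case was obtained independently in \cite{HM}, building on \cite{HQS}. The paper \cite{QSS} ends by asking for a characterization of all prime polyominoes, beginning with those that have one hole.

The first families of prime polyominoes with a hole appear in \cite{HQ,Sh}. Mascia, Rinaldo and Romeo \cite{MRR} found an obstruction to primality, the \emph{zig-zag walk}, and conjectured that there is no other. They confirmed this for grid polyominoes and for polyominoes with at most $14$ cells. The conjecture has since been proved for further classes, among them closed paths \cite{CN}, weakly closed paths \cite{CNU} and dilated closed paths \cite{L}; see \cite{NQ,L} for overviews. For non-prime closed paths, the primary decomposition and the Cohen--Macaulay property are studied in \cite{CNV,CJN}. For arbitrary $\Pc$, Herzog, Hibi and Moradi \cite{HHM} showed that the number $|\Pc|$ of cells lies between the height and the big height of $I_\Pc$.

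In this paper we answer both questions of \cite{QSS}. Call a set $N$ of vertices \emph{closed} if, whenever it contains two opposite corners of an inner interval, it contains the other two. Let $d(N)$ be the number of $a\in N$ for which there is no inner interval $[a,b]$ with $b\in N$. We prove in Theorem~\ref{main} that, for every collection of cells and over every field,
\[
I_\Pc \text{ is prime}\quad\Longleftrightarrow\quad d(N)<|V(\Pc)|-|\Pc|\ \text{ for all closed } N\neq V(\Pc),
\]
and that the weak inequalities characterize the Cohen--Macaulay property. They also imply that $K[\Pc]$ is Koszul. A small example shows that they can fail.

We then determine the range of the zig-zag walk conjecture. It holds for all polyominoes with one hole (Theorem~\ref{onehole}), and it fails for a polyomino with two holes and $22$ cells (Theorem~\ref{counter}).

\section{Polyominoes, closed sets and the band quiver}

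We use the terminology of \cite{Q,QSS}, and regard an interval $[a,b]$ of $\ZZ^2$ as the closed rectangle with lower left corner $a$ and upper right corner $b$. A \emph{cell} is an interval $[a,a+(1,1)]$. Throughout, $\Pc$ is a nonempty finite collection of cells, and $V(\Pc)$ is the set of their corners. It is a \emph{polyomino} if it is connected through common edges. A \emph{hole} is a finite component, in the same sense, of the set of cells not in $\Pc$. An \emph{inner interval} is an interval of positive width and height all of whose cells are in $\Pc$. A maximal horizontal or vertical segment made of edges of cells of $\Pc$ (a maximal edge interval) will be called a \emph{line}.

Let $K$ be a field and $S=K[x_a: a\in V(\Pc)]$. An inner interval $[a,b]$ with remaining corners $c,c'$ has the \emph{inner minor} $x_ax_b-x_cx_{c'}$ and the \emph{vector} $\mathbf e_a+\mathbf e_b-\mathbf e_c-\mathbf e_{c'}\in\ZZ^{V(\Pc)}$. The inner minors generate $I_\Pc$, and $K[\Pc]=S/I_\Pc$.

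Vectors add up when an interval is subdivided. By triangularity, vectors of intervals with distinct lower left corners are part of a basis of $\ZZ^{V(\Pc)}$. So the lattice $\Lambda$ spanned by all the vectors is saturated of rank $|\Pc|$. Inverting the variables of $K[\Pc]$ therefore gives the domain $K[\ZZ^{V(\Pc)}/\Lambda]$, of dimension
\[
d_\Pc=|V(\Pc)|-|\Pc|=d(V(\Pc)).
\]
The kernel $L_\Pc$ of the map from $S$ to this domain is the lattice ideal of \cite{Q}. It is a minimal prime of $I_\Pc$, spanned by the binomials $x^u-x^v$ with $u-v\in\Lambda$.

Closed sets and the numbers $d(N)$ were defined in the introduction. Complements of closed sets occur in \cite{HH,CNV} under the name of admissible sets.

\begin{Lemma}\label{strata}
Over the algebraic closure of $K$, the support of a zero of $I_\Pc$ is closed. For each closed set $N$, the zeros with support $N$ form a variety of dimension $d(N)$.
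\end{Lemma}

\begin{proof}
The first claim is immediate. Let $N$ be closed, and call an inner interval with all corners in $N$ an \emph{$N$-interval}. At a point with support $N$, both terms of the minor of any other inner interval vanish. So the zeros with support $N$ form a subgroup of the torus of dimension $|N|$, whose codimension is the rank of the vectors of the $N$-intervals.

Let $a=(i,j)$ be the lower left corner of an $N$-interval. Among the $N$-intervals $[a,b]$, let $k$ be the least abscissa and $l$ the least ordinate of $b$. Then $(k,j),(i,l)\in N$. Since $N$ is closed, cutting any $N$-interval $[a,b]$ at abscissa $k$ and at ordinate $l$ produces $N$-intervals, one of which is $[a,(k,l)]$. By induction on the area, the vectors of the intervals $[a,(k,l)]$ span the vectors of all $N$-intervals. They are independent, and there are $|N|-d(N)$ of them.
\end{proof}

We now attach a quiver to $\Pc$. A \emph{column} is an inner interval of width one that cannot be extended upwards or downwards. A \emph{band} is an inner interval that cannot be extended to the left or to the right. The nodes of the quiver are a source, the bands, and the horizontal lines. The lines will be the sinks, and play the role of bands of height $0$. If $J$ is an inner interval, a segment along a line, or a vertex, we write $\beta(J)$ for the unique band or horizontal line that contains $J$ and has the same vertical extent.

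For a band $\beta=[i,k]\times[j,l]$ put
\[
\beta^-=\beta([i,k]\times[j,l-1]),\qquad \beta^+=\beta([i,k]\times[j+1,l]).
\]
The arrows are $p_\beta\colon\beta\to\beta^-$ and $q_\beta\colon\beta\to\beta^+$ for each band $\beta$, and two \emph{source arrows} $y_J,y'_J$ from the source to $\beta(J)$ for each column $J$. They stand for the left and the right side of $J$.

Let $R$ be the polynomial ring over $K$ in the arrows. We identify a path with the product of its arrows. Consider the following \emph{relations}.
\begin{enumerate}
\item[(I)] For each band $\beta$ of height at least $2$, the binomial $p_\beta q_{\beta^-}-q_\beta p_{\beta^+}$. Both paths end at $(\beta^-)^+=(\beta^+)^-$.
\item[(II)] For each pair of columns such that the right side of $J$ meets the left side of $J'$, possibly in a single point, one binomial $y'_J\pi-y_{J'}\pi'$. Here $\pi$ and $\pi'$ are arbitrarily chosen paths from $\beta(J)$ and $\beta(J')$ to $\beta(J\cap J')$.
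\end{enumerate}
We denote the relations by $f_1,\dots,f_m$. Let $t$ be the number of source arrows, and let $n$ be $t$ plus the number of bands. For a band $\beta$, let $i(\beta)$ be the number of arrows and $r(\beta)$ the number of relations that end at $\beta$.

The \emph{weight} of a Laurent monomial in the arrows is the function $e$ on the set of bands for which $e(\beta)$ is the sum of the exponents of the arrows leaving $\beta$, minus that of the arrows entering $\beta$. Its \emph{degree} is the sum of the exponents of the source arrows. Let $R_e$ be the part of $R$ of weight $e$, and put $A=R_0$. The monomials of $A$ are the products of \emph{routes}, that is, of paths from the source to a sink. Thus $A$ is a standard graded domain. Each $R_e$, being a module of covariants of a torus, is finitely generated over $A$.

\begin{Example}
A single cell has one band, one column and no relations. Then $A=K[yp,yq,y'p,y'q]$, and the four routes correspond to the four corners.
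\end{Example}

\section{Primality is a vertex count}

Lemma~\ref{strata} shows that our inequalities are necessary. The difficulty is to exclude embedded primes and components of small dimension. For lattice basis ideals, where a similar criterion is known \cite{FS}, this follows from the complete intersection property. Our substitute is the weight zero part of the Koszul complex of $f_1,\dots,f_m$.

\begin{Lemma}\label{presentation}
The weight zero part of $R/(f_1,\dots,f_m)$ is isomorphic to $K[\Pc]$ as a graded algebra.
\end{Lemma}

\begin{proof}
A route starting with $y_J$, respectively $y'_J$, ends at a horizontal line that meets the left, respectively right, side of $J$. Call the point of intersection the \emph{vertex} of the route. It lies in every band on the route, because along a path the horizontal extents grow and the vertical extents shrink.

Two factorizations of a monomial into routes are connected by steps in which two routes exchange their tails at a common band. Indeed, such steps produce any prescribed route dividing the monomial, one arrow at a time, and we conclude by induction on the degree. An exchange at $\beta$ replaces two vertices $(i,j),(k,l)\in\beta$ by $(i,l),(k,j)$. This does not change the product of their variables in $K[\Pc]$. Hence sending each route to the variable of its vertex defines a homomorphism $\varphi\colon A\to K[\Pc]$.

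Suppose that $\mu f_j$ has weight zero, where $\mu$ is a monomial. The first term of $f_j$ is a path, and it extends to a route dividing the first term of $\mu f_j$. Replacing it by the second term of $f_j$ gives a route with the same vertex. So $\varphi(\mu f_j)=0$.

Conversely, every $a\in V(\Pc)$ is the vertex of a route, and this route is unique modulo the relations. Indeed, by (I) all paths from a given band to a given node are congruent. The point $a$ lies on at most one right side and at most one left side of a column, and if it lies on both, then (II) applies. We obtain a map $\psi\colon S\to (R/(f_1,\dots,f_m))_0$.

Let $I$ be an inner interval, and let $J,J'$ be the columns containing its leftmost and its rightmost cells. Choose paths $\lambda,\lambda'$ to $\beta(I)$ starting with $y_J,y'_{J'}$, and paths $\pi,\pi'$ from $\beta(I)$ to the lines through the bottom and the top of $I$. The routes $\lambda\pi,\lambda\pi',\lambda'\pi,\lambda'\pi'$ have the corners of $I$ as vertices. So $\psi$ kills the minor of $I$. The maps induced by $\varphi$ and $\psi$ are inverse to each other.
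\end{proof}

\begin{Lemma}\label{count}
We have $n-m=d_\Pc$, and $r(\beta)<i(\beta)$ for every band $\beta$.
\end{Lemma}

\begin{proof}
Let $\rho$ be the number of bands of height one and $\nu$ the number of vertical lines. There are $|\Pc|+\rho$ vertical edges, so $|V(\Pc)|=|\Pc|+\rho+\nu$. The left sides of the columns are pairwise disjoint, and so are the right sides. Hence the intersection graph of these $t$ segments is a bipartite interval graph, and therefore a forest. It has $\nu$ components, so there are $t-\nu$ relations of type (II). It follows that $n-m=\rho+\nu=d_\Pc$.

Let $J_1,\dots,J_k$ be the columns containing the cells of $\beta$, from left to right. Let $T$, respectively $B$, be the set of $j$ such that $J_j$ extends above, respectively below, $\beta$. For $U\subset\{1,\dots,k\}$ put $U'=\{j: j,j+1\in U\}$. Then $U$ consists of $|U|-|U'|$ maximal runs of consecutive integers.

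The arrows $p_\alpha$ ending at $\beta$ correspond to the runs of $T$, the arrows $q_\alpha$ to the runs of $B$, and the relations of type (I) to the runs of $T\cap B$. Together they contribute $|T\cup B|-|T'\cup B'|$ to $i(\beta)-r(\beta)$. In addition, $2(k-|T\cup B|)$ source arrows and $k-1-|T'\cup B'|$ relations of type (II) end at $\beta$. Therefore
\[
i(\beta)-r(\beta)=k+1-|T\cup B|\ge 1. \qedhere
\]
\end{proof}

The next lemma belongs to the theory of Cohen--Macaulay modules of covariants begun by Stanley \cite{St}. Our case allows a direct proof.

\begin{Lemma}\label{mcm}
We have $\dim A=n$. If $-1\le e(\beta)<i(\beta)$ for all bands $\beta$, then $R_e$ is zero or a maximal Cohen--Macaulay $A$-module.
\end{Lemma}

\begin{proof}
Let $\mm$ be the graded maximal ideal of $A$. We show that $H^j_\mm(R_e)=0$ for $j\ne n$. This proves both claims, since $e=0$ is allowed by Lemma~\ref{count}.

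For a band $\beta$ with outgoing arrows $p,q$, let $D_\beta$ be the \v Cech complex
\[
K[p^{\pm1},q]\oplus K[p,q^{\pm1}]\longrightarrow K[p^{\pm1},q^{\pm1}]
\]
in cohomological degrees $0$ and $1$. The monomials with both exponents nonnegative form a basis of $H^0(D_\beta)$, and those with both exponents negative form a basis of $H^1(D_\beta)$. We call $\beta$ nonnegative or negative accordingly.

Put $D=K[y]\otimes_K\bigotimes_\beta D_\beta$, where $K[y]$ is the polynomial ring in the source arrows. By the K\"unneth formula, $H^k(D)$ has a basis of monomials in which exactly $k$ bands are negative and all other exponents are nonnegative. Suppose that such a monomial has weight $e$ and $k>0$. For a negative band $\beta$ of greatest height, all incoming exponents are nonnegative. Hence $e(\beta)\le-2$, a contradiction. So $0\to R_e\to D^0_e\to D^1_e\to\cdots$ is exact.

Each $D^k$ is a direct sum of localizations of $R$ in which every band has an invertible outgoing arrow. In such a ring each source arrow is a unit multiple of a route. So $\mm$ generates the same ideal there as the ideal $\yy$ of the source arrows. Consequently $H^j_\mm(D^k)=H^j_\yy(D^k)$ vanishes for $j\neq t$, and
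\[
H^j_\mm(R_e)\cong H^{j-t}\Bigl(H^t_\yy(K[y])\otimes_K\bigotimes_\beta D_\beta\Bigr)_e .
\]
The right side has a basis of monomials of weight $e$ in which all source arrows have negative exponents, $j-t$ bands are negative, and the other bands are nonnegative. If there is a nonnegative band, take one of greatest height, say $\beta$. All its incoming exponents are negative, so $e(\beta)\ge i(\beta)$, a contradiction. Hence all bands are negative and $j=n$.
\end{proof}

We will use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. Over a Noetherian local ring, let $0\to M_m\to\dots\to M_0$ be a complex of finitely generated modules with $\depth M_j\geq j$ for all $j$. If its homology in positive degrees has finite length, then that homology is zero.

\begin{Theorem}\label{main}
Let $\Pc$ be a collection of cells and $K$ a field.
\begin{enumerate}
\item[(a)] $I_\Pc$ is prime if and only if $d(N)<|V(\Pc)|-|\Pc|$ for every closed set $N\ne V(\Pc)$.
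\item[(b)] $K[\Pc]$ is Cohen--Macaulay if and only if $d(N)\le|V(\Pc)|-|\Pc|$ for every closed set $N$, or equivalently, $\height I_\Pc=|\Pc|$.
\item[(c)] Every minimal prime of $I_\Pc$ has height at most $|\Pc|$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $\Kc\colon 0\to\Kc_m\to\dots\to\Kc_0=A$ be the weight zero part of the Koszul complex of $f_1,\dots,f_m$ over $R$. Its homology is annihilated by $\mathfrak a=A\cap(f_1,\dots,f_m)$, and $H_0(\Kc)=A/\mathfrak a\cong K[\Pc]$ by Lemma~\ref{presentation}. The module $\Kc_j$ has one summand $R_e$ for each set $E$ of $j$ relations, where
\begin{equation}\label{weights}
e(\beta)=\#\{f\in E \text{ ending at }\beta\}-\#\{f\in E\text{ starting at }\beta\}.
\end{equation}
At most one relation starts at a band, so $-1\le e(\beta)\le r(\beta)$. By Lemmas~\ref{count} and~\ref{mcm}, every $\Kc_j$ is zero or maximal Cohen--Macaulay.

(c) Suppose that a minimal prime $\pp$ of $\mathfrak a$ in $A$ has height $h>m$. By the acyclicity lemma, $\Kc_\pp$ resolves $(A/\mathfrak a)_\pp$. This nonzero module of finite length then has depth at least $h-m>0$, which is absurd. Hence $\dim A/\pp\ge n-m=d_\Pc$.

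(b) By Lemma~\ref{strata}, the inequalities say that $\dim K[\Pc]=d_\Pc$. This holds if $K[\Pc]$ is Cohen--Macaulay, because $L_\Pc$ is a minimal prime of $I_\Pc$. Conversely, assume that $\dim K[\Pc]=d_\Pc$. Then every prime containing $\mathfrak a$ has height at least $m$. If $\bigoplus_{j>0}H_j(\Kc)$ were nonzero, localizing at a minimal prime of its support would contradict the acyclicity lemma. So $\Kc$ resolves $K[\Pc]$, and $\depth K[\Pc]\ge n-m=d_\Pc$.

(a) By Lemma~\ref{strata}, the inequalities say that $\dim K[\Pc]/(x_a)<d_\Pc$ for every vertex $a$. This holds if $I_\Pc$ is prime, since then $I_\Pc=L_\Pc$. Conversely, if it holds, then $K[\Pc]$ is Cohen--Macaulay of dimension $d_\Pc$ by (b). So no variable lies in an associated prime, and $K[\Pc]$ embeds in the domain $K[\ZZ^{V(\Pc)}/\Lambda]$.
\end{proof}

For a graded $A$-module $M$ put $\reg_AM=\sup\{j-i:\Tor^A_i(M,K)_j\ne0\}$. An exact sequence $\cdots\to M_1\to M_0\to M\to0$ gives $\reg_AM\le\sup_i(\reg_AM_i-i)$. We need three known facts.
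\begin{enumerate}
\item[(K1)] The algebra generated by the routes of an acyclic quiver with one source is Koszul. Indeed, after the sinks are identified, the routes are the vertices of a unit flow polytope. This polytope has a regular unimodular flag triangulation \cite{DKK}, which yields a quadratic Gr\"obner basis \cite[Chapter 8]{Stu}.
\item[(K2)] A graded algebra retract of a Koszul algebra $A'$ has a linear free resolution as a quotient of $A'$ \cite{OHH}.
\item[(K3)] If $A$ is Koszul and $\reg_A A/\mathfrak a\le1$, then $A/\mathfrak a$ is Koszul \cite{CDR}.
\end{enumerate}

\begin{Corollary}\label{koszul}
If $K[\Pc]$ is Cohen--Macaulay, then it is Koszul. In particular, if $I_\Pc$ is prime, then $K[\Pc]$ is a Koszul Cohen--Macaulay domain.
\end{Corollary}

\begin{proof}
We first bound $\reg_AR_e$, by an argument familiar from multigraded Koszul algebras. For each band $\beta$, add an arrow from the source to $\beta$ and an arrow from $\beta$ to a new sink. Let $A'$ be the algebra of routes of the enlarged quiver. Besides its standard grading, it is multigraded by the exponent vectors $g=(g_1,g_2)$ of the two kinds of new arrows, and $A'_0=A$.

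By (K1) and (K2), the minimal multigraded free resolution $F$ of $A$ over $A'$ is linear. By minimality, $F_i$ has no generator of multidegree $0$ for $i\geq1$. For $g\neq0$ we obtain an exact sequence of $A$-modules
\[
\cdots\to (F_2)_g\to(F_1)_g\to A'_g\to0,
\]
in which $(F_i)_g$ is a sum of modules $A'_{g'}(-i)$ with $|g'|<|g|$. Here $|g|$ is the sum of the entries. By induction, $\reg_AA'_g\le|g|$. Now let $g_1,g_2$ be the positive and the negative part of a weight $e$. Then $A'_g\cong R_e(-|g_1|)$, and hence $\reg_AR_e\le|g_2|$.

Let $E$ consist of $j_1$ relations of type (I) and $j_2$ of type (II). These types have degrees $0$ and $1$, so the summand of $\Kc$ given by $E$ is $R_e(-j_2)$. By \eqref{weights} we have $|g_2|\le j_1$. Thus $\reg_A\Kc_j\le j$ for all $j$. When $K[\Pc]$ is Cohen--Macaulay, it is resolved by $\Kc$, so $\reg_AK[\Pc]\le0$. Now apply (K1) and (K3).
\end{proof}

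\begin{figure}[htbp]
\[
\setlength{\arraycolsep}{1pt}\renewcommand{\arraystretch}{0.8}
\begin{array}{r@{\ \ }*{5}{c}}
4&  &\X&\X&\X&  \\
3&\X&\X&\X&  &\X\\
2&\X&  &\X&\X&\X\\
1&\X&\X&  &\X&\X\\
0&  &\X&\X&\X&
\end{array}
\qquad\quad
\begin{array}{r@{\ \ }*{5}{c}}
6&  &\X&\X&\X&  \\
5&  &\X&  &\X&  \\
4&\X&\X&\X&\X&\X\\
3&\X&  &\X&  &\X\\
2&\X&  &  &  &\X\\
1&\X&\X&  &\X&\X\\
0&  &\X&\X&\X&
\end{array}
\qquad\quad
\begin{array}{r@{\ \ }*{13}{c}}
6&  &\X&\X&\X&\X&\X&  &\X&\X&\X&\X&\X&  \\
5&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X\\
4&\X&  &  &  &  &\X&\X&\X&  &  &  &  &\X\\
3&\X&  &  &\X&\X&\X&  &\X&\X&\X&  &  &\X\\
2&\X&  &\X&\X&  &  &  &  &  &\X&\X&  &\X\\
1&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X&\X\\
0&  &\X&  &\X&\X&\X&\X&\X&\X&\X&  &\X&
\end{array}
\]
\caption{The polyominoes $\Pc_1$, $\Pc_2$, $\Pc_3$. Each black square is a cell. Row $j$ lies between ordinates $j$ and $j+1$, and the least abscissa is $0$.}\label{fig}
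\end{figure}

\begin{Example}
The inequalities in Theorem~\ref{main}(b) can fail. The polyomino $\Pc_1$ of Figure~\ref{fig} has $18$ cells and $32$ vertices. Let $N$ consist of its $16$ vertices on the boundary of $[0,5]^2$. No two of them are opposite corners of an inner interval. So $N$ is closed and $d(N)=16>14$. Hence $\height I_{\Pc_1}\le16<|\Pc_1|$, the ideal is not unmixed, and $K[\Pc_1]$ is not Cohen--Macaulay.
\end{Example}

\section{Zig-zag walks suffice for one hole but not for two}

A \emph{closed chain} $\Wc$ is a cyclic sequence of inner intervals $I_1,\dots,I_\ell$ together with vertices $v_1,\dots,v_\ell,v_{\ell+1}=v_1$, such that $v_i$ and $v_{i+1}$ are adjacent corners of $I_i$. Let $z_i$ and $u_i$ be the corners of $I_i$ opposite to $v_i$ and $v_{i+1}$, and put
\[
f_\Wc=\prod_i x_{z_i}-\prod_i x_{u_i}.
\]
Applying the minors $x_{v_i}x_{z_i}-x_{v_{i+1}}x_{u_i}$ in turn gives $x_{v_1}f_\Wc\in I_\Pc$. Hence $f_\Wc\in L_\Pc$, and $I_\Pc$ is not prime if $f_\Wc\notin I_\Pc$. The chain is a \emph{zig-zag walk} \cite[Definition 3.2]{MRR} if
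\begin{enumerate}
\item[(Z1)] $I_i\cap I_{i+1}=\{v_{i+1}\}$ for all $i$;
\item[(Z3)] for $i\ne j$, no inner interval contains both $z_i$ and $z_j$.
\end{enumerate}
The remaining requirements of \cite{MRR} are then automatic. By (Z3), $f_\Wc$ is nonzero and its first term is not divisible by a term of an inner minor. So a polyomino with a zig-zag walk is not prime \cite[Corollary 3.6]{MRR}. The conjecture of \cite{MRR} is the converse.

Let $\Pc$ be a polyomino with exactly one hole, and let $o$ be the center of a cell of the hole. The center of any cell outside $\Pc$ can be joined to $o$ or to infinity without meeting a line of $\Pc$.

A \emph{circuit} $\gamma$ of length $r$ is a cyclic sequence $H_1,V_1,\dots,H_r,V_r$ of alternately horizontal and vertical lines, each meeting the next. Thus it is a closed walk in the bipartite graph of \cite{QSS}. Its \emph{inputs} are the points $a_i=V_{i-1}\cap H_i$, and its \emph{outputs} are the points $b_i=H_i\cap V_i$. Put $f_\gamma=\prod x_{a_i}-\prod x_{b_i}$, and let $w(\gamma)$ be the winding number about $o$ of the closed curve $a_1b_1a_2b_2\cdots$. For a finite family $\Gamma$ of circuits, we define $f_\Gamma$ using all inputs and outputs, and $w(\Gamma)$ as the sum of the winding numbers. Counting crossings with the downward ray from $o$ gives
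\begin{equation}\label{winding}
w(\Gamma)=\#\{\text{inputs southwest of }o\}-\#\{\text{outputs southwest of }o\}.
\end{equation}
This count is the additional grading used in \cite{Sh,MRR}.

We also view $\gamma$ as an abstract $2r$-gon whose vertices are labelled by the lines. A \emph{chord} is a diagonal joining some $H_i$ and $V_j$ that meet. It cuts $\gamma$ into two shorter circuits $\gamma',\gamma''$, and $H_i\cap V_j$ is an output of one of them and an input of the other. Therefore $f_\gamma\in(f_{\gamma'},f_{\gamma''})$ and $w(\gamma)=w(\gamma')+w(\gamma'')$.

If $r\ge3$, a repeated line gives a chord. So a chordless circuit either has $f_\gamma=0$ and $w(\gamma)=0$, or has distinct lines and traces a simple closed curve. In both cases $|w(\gamma)|\le1$. A circuit of length $2$ with distinct lines and winding number $0$ bounds an inner interval.

\begin{Lemma}\label{contractible}
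Let $\Pc$ have one hole, and let $\gamma$ be a circuit with $w(\gamma)=0$. Then noncrossing chords cut $\gamma$ into circuits of length at most $2$ and winding number $0$. In particular $f_\gamma\in I_\Pc$. Moreover, $f_\Wc\in I_\Pc$ for every closed chain whose curve $v_1v_2\cdots v_\ell$ has winding number $0$.
\end{Lemma}

\begin{proof}
Let $r\geq3$. The curve of $\gamma$ lifts to a closed curve in the universal cover of $\mathbb R^2\setminus\{o\}$, and we lift the lines along with it. By induction it suffices to find nonadjacent $H_i,V_j$ whose lifts meet, since both parts then have closed lifts.

Suppose that there are none. Then the lifted lines are distinct and the lifted curve is simple, so it bounds a disc. The disc lies over $\Pc$, because from a lifted cell not over $\Pc$ one can leave every compact set without crossing the curve. By the Gauss--Bonnet formula, a flat disc with $2r>4$ corners of angle $\pi/2$ or $3\pi/2$ has a corner of angle $3\pi/2$. Prolong the horizontal side at this corner into the disc. It runs along its lifted line until it hits a nonadjacent vertical side, a contradiction.

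For the last claim, consider the $i$ for which $v_iv_{i+1}$ is horizontal. The corresponding $z_i$ and $u_i$ are the inputs and outputs of a circuit, whose curve is homotopic in $\Pc$ to $v_1\cdots v_\ell$ up to orientation. The same holds for the vertical segments $v_iv_{i+1}$. The binomials of these (at most two) circuits lie in $I_\Pc$, and hence so does $f_\Wc$.
\end{proof}

\begin{Lemma}\label{straighten}
Let $\Wc$ be a closed chain such that \textup{(Z3)} holds both for the $z_i$ and for the $u_i$. Then some zig-zag walk has the binomial $f_\Wc$.
\end{Lemma}

\begin{proof}
Each \emph{step} $v_i\to v_{i+1}$ has a direction. It also has a \emph{side}, by which we mean the direction from $v_{i+1}$ to $z_i$. Let $\sigma,\tau$ be consecutive steps, with data $I,z,u$ and $I',z',u'$. Choose coordinates so that $\sigma$ goes east from $(p,0)$ to $(0,0)$, with $z=(0,s)$, $u=(p,s)$ and $s>0$. Write $z'=(q,t)$.

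Suppose first that $\tau$ is horizontal, so that $u'=(0,t)$. If $t>0$, then $z\in I'$ or $u'\in I$. So $t<0$. If $q<0$, then the inner interval $[\max(p,q),0]\times[t,s]$ contains $z,z'$ or $u,u'$. So $q>0$. Thus (Z1) holds here, and
\begin{equation}\label{parallel}
\text{consecutive parallel steps have the same direction and opposite sides.}
\end{equation}
Since the chain is closed, it has at least two maximal runs of horizontal steps and two of vertical steps.

Suppose now that $\tau$ is vertical, so that it ends at $(0,t)$ and $u'=(q,0)$. We say that $\tau$ has a \emph{fault} at this turn if its side is opposite to the direction of $\sigma$, that is, if $q<0$. We say that $\sigma$ has a fault there if its side is the direction of $\tau$, that is, if $t>0$. A turn without faults satisfies (Z1). So it suffices to lower the number of faults, when it is positive, while only permuting the $z_i$ and the $u_i$. Reversing the chain interchanges the $z_i$ with the $u_i$, and interchanges the two kinds of faults. We may therefore assume that $q<0$.

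From $u'\notin I$ and $z\notin I'$ we get $q<p$ and $t<s$. Replace $\sigma,\tau$ by the steps $(p,0)\to(p,t)\to(0,t)$, where the first has the corners $z',u'$ and the second has the corners $z,u$. Their intervals lie in $I\cup I'$. In this way $\tau$ moves in front of $\sigma$, and both keep their direction and side. By \eqref{parallel} we can repeat this until $\tau$ has passed the whole horizontal run $\sigma_0,\dots,\sigma$ and follows a vertical step $\tau_0$.

By \eqref{parallel}, $\tau_0$ has the direction of $\tau$ and its side is east. So $\tau_0$ had a fault at the old turn $\tau_0\sigma_0$, whereas $\tau$ has none at the new turn $\tau\sigma_0$. The status of $\sigma_0$ there is unchanged. If $\tau$ was originally followed by a horizontal step, two turns disappear at the other end of the run. Otherwise it was followed by a vertical step with the same direction and with side east. That step has no fault at its new turn with $\sigma$, and the status of $\sigma$ is unchanged. In both cases the number of faults has dropped.
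\end{proof}

For closed paths, the following theorem is contained in \cite{CN,CNV}.

\begin{Theorem}\label{onehole}
Let $\Pc$ be a polyomino with one hole. Then $L_\Pc$ is generated by $I_\Pc$ and the binomials of the zig-zag walks. In particular, $I_\Pc$ is prime if and only if $\Pc$ has no zig-zag walk.
\end{Theorem}

\begin{proof}
Let $M\subset L_\Pc$ be the ideal so generated. If $u-v\in\Lambda$, then $x^u$ and $x^v$ have the same number of factors on each line, and the same number southwest of $o$. Matching the factors along the horizontal and along the vertical lines, we can write $x^u-x^v=f_\Gamma$, and $w(\Gamma)=0$ by \eqref{winding}.

Suppose that $M\neq L_\Pc$. Choose $\Gamma$ with $w(\Gamma)=0$ and $f_\Gamma\notin M$ whose \emph{size} $\sum_{\gamma\in\Gamma}(\operatorname{length}\gamma-1)$ is least. We discard circuits of length $1$, which only contribute common factors.

First, we show that $\Gamma$ consists of two chordless circuits. Cut each of its circuits by noncrossing chords into chordless \emph{pieces}. This preserves the size, and each piece has positive size. Direct each chord from the piece where it is an output to the piece where it is an input. The pieces of each circuit then form a directed tree, and we list them in an order compatible with the directions.

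Choose an initial segment of each list. Gluing the chosen pieces along their common chords gives a family $\Gamma'$, and the remaining pieces give a family $\Gamma''$. Every chord between the two is an output of $\Gamma'$ and an input of $\Gamma''$, so $f_\Gamma\in(f_{\Gamma'},f_{\Gamma''})$. By minimality, $w(\Gamma')\ne0$ unless no piece or every piece is chosen.

By Lemma~\ref{contractible}, there are $\gamma,\delta\in\Gamma$ with $w(\gamma)>0>w(\delta)$. Pieces have winding number $0$ or $\pm1$. So the list of $\gamma$ has a shortest initial segment of winding number $1$, and that of $\delta$ has a shortest one of winding number $-1$. Together these must contain every piece. Removing the last piece from either segment leaves winding number $0$, so each segment is a single piece. Hence $\Gamma=\{\gamma,\delta\}$, and both circuits are chordless and trace simple curves around $o$.

Next, we show that no two inputs of $\Gamma$ lie in a common inner interval. If two inputs $a_i,a_j$ of $\gamma$ did, then $H_i$ would meet $V_{j-1}$ and $H_j$ would meet $V_{i-1}$. As $\gamma$ is chordless, it would have length $2$ and lie in that interval, contrary to $w(\gamma)=1$. The same applies to $\delta$. Suppose that an input $V\cap H$ of $\gamma=H,\dots,V$ and an input $V'\cap H'$ of $\delta=H',\dots,V'$ lie in an inner interval. Then $H,\dots,V,H',\dots,V'$ is a circuit of winding number $0$ whose binomial is congruent to $f_\Gamma$ modulo $I_\Pc$. This contradicts Lemma~\ref{contractible}. By symmetry, no two outputs lie in a common inner interval. Also $\gamma$ and $\delta$ share no line, since otherwise they could be joined into one circuit with binomial $f_\Gamma$.

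Finally, we construct a closed chain. After interchanging $\gamma$ and $\delta$ if necessary, a horizontal line $H$ of $\gamma$ meets a vertical line $V$ of $\delta$, say at $c$. This is clear if the curves meet. Otherwise they are nested, the region between them lies in $\Pc$, and we prolong a highest side of the inner curve. Consider the circuit
\[
H,\dots,H,\ V,\dots,V,
\]
whose first part goes once around $\gamma$ and whose second part goes once around $\delta$. Its winding number is $0$. Cut it into quadrilaterals of winding number $0$ by Lemma~\ref{contractible}.

Since $\gamma$ is chordless, a chord within the first part would cut off a copy of $\gamma$, which has nonzero winding number. The same holds for $\delta$. So all the chords used join the two parts. Call them, and the two sides corresponding to $c$, the \emph{rungs}. They are linearly ordered, and each quadrilateral lies between two consecutive rungs. The four lines of a quadrilateral are distinct, so it bounds an inner interval. Its two rungs give adjacent corners, for otherwise the other two corners would be two inputs or two outputs of $\Gamma$.

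Thus the points of the rungs, read from the input $c$ to the output $c$, are the vertices $v_i$ of a closed chain. Its $z_i$ are the inputs of $\Gamma$ and its $u_i$ are the outputs. By Lemma~\ref{straighten} we get $f_\Gamma\in M$, a contradiction.
\end{proof}

We now show that the hypothesis on the number of holes cannot be relaxed. The proof that a zig-zag walk obstructs primality uses only the following consequence of (Z3):
\begin{enumerate}
\item[(Z3$'$)] $f_\Wc\ne0$, and no two of the $z_i$ are opposite corners of an inner interval.
\end{enumerate}
One might hope to repair the conjecture by using this weaker condition, so we treat that version too.

\begin{Theorem}\label{counter}
The polyominoes $\Pc_2$ and $\Pc_3$ of Figure~\ref{fig}, which have two and three holes, are not prime. However, $\Pc_2$ has no zig-zag walk, and $\Pc_3$ has no closed chain satisfying \textup{(Z1)} and \textup{(Z3$'$)}.
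\end{Theorem}

\begin{proof}
The polyomino $\Pc_2$ has the closed chain
\[
\begin{array}{c|cccccc}
v_i&(1,5)&(2,5)&(3,5)&(4,5)&(4,1)&(1,1)\\
z_i&(2,7)&(3,3)&(4,7)&(5,1)&(1,0)&(0,5)
\end{array}
\]
which satisfies (Z3$'$). So $\Pc_2$ is not prime. The polyomino $\Pc_3$ has the closed chain
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{c|cccccccccc}
v_i&(1,6)&(6,6)&(7,6)&(12,6)&(12,1)&(11,1)&(10,1)&(3,1)&(2,1)&(1,1)\\
z_i&(6,7)&(7,4)&(12,7)&(13,1)&(11,0)&(10,3)&(3,0)&(2,3)&(1,0)&(0,6).
\end{array}
\]
The only inner minor that applies to $\prod x_{z_i}$ replaces $(7,4),(10,3)$ by $(7,3),(10,4)$, and the only one that applies to the result undoes this. Neither monomial involves $u_1=(1,7)$. So the binomial of the chain is not in $I_{\Pc_3}$, and $\Pc_3$ is not prime.

For the remaining claims we use an observation on chains with (Z1) and (Z3$'$):
\begin{enumerate}
\item[$(*)$] The interval of a horizontal step is not contained in a row of cells that spans the whole width of the polyomino.
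\end{enumerate}
Otherwise we would have, in suitable coordinates, $I_i=[p,0]\times[0,1]$ and $I_{i+1}=[0,q]\times[t,0]$. Then $z_i=(0,1)$ and $z_{i+1}=(q,t)$ would be opposite corners of an inner interval. We also use that both polyominoes have a vertical axis of symmetry.

Suppose that $\Wc$ is a zig-zag walk of $\Pc_2$, and put $T=[1,4]\times[6,7]$. Assume that $I_i$ contains the middle cell of $T$. Then $I_i\subset T$, and (Z1) forces $\{v_i,v_{i+1}\}=\{(2,6),(3,6)\}$, say $v_i=(2,6)$. The corner $(1,6)$ of $I_{i-1}$ cannot be $v_{i-1}$, by (Z1). So it is $z_{i-1}$, and $z_{i-1},z_i\in T$, contrary to (Z3).

Hence $\Wc$ lies in the polyomino obtained by deleting that cell, which has one hole. By (Z1), all $v_i$ have ordinate at most $5$. By Lemma~\ref{contractible}, the curve $v_1\cdots v_\ell$ has nonzero winding number, and by symmetry we may assume that it winds clockwise. So an eastward step crosses the upward ray from $(3/2,7/2)$. By $(*)$, its interval is $[1,2]\times[j,l]$ with $l\ge6$, and its corner $z_i$ is $(2,l)\in T$. In the same way, the upward ray from $(7/2,7/2)$ yields a corner $z_k=(4,l')\in T$. This contradicts (Z3).

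Now suppose that $\Wc$ is a closed chain of $\Pc_3$ with (Z1) and (Z3$'$), and put $J=[7,10]\times[3,4]$. For an interval contained in $J$, the cells diagonally outside its upper right and lower left corners are not in $\Pc_3$. So by (Z1), no $I_i$ lies in $J$, and likewise none lies in the mirror image of $J$. Hence $\Wc$ avoids the middle cells of these two intervals. Deleting both cells leaves a polyomino with one hole, so we may again assume that $\Wc$ winds clockwise.

An eastward step crosses the upward ray from $(13/2,7/2)$. By $(*)$, its interval lies in $[5,8]\times[4,6]$ and reaches ordinate $4$. The step is not the bottom side of this interval, because the next interval would then lie in $J$. So $z_i\in\{(7,4),(8,4)\}$. Similarly, a westward step crosses the downward ray from $(21/2,7/2)$. Its interval lies in $[9,11]\times[1,3]$ and reaches ordinate $3$, and the step is not its top side. So $z_k\in\{(9,3),(10,3)\}$. Then $z_i$ and $z_k$ are opposite corners of an inner interval contained in $J$, contrary to (Z3$'$).
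\end{proof}

For simple polyominoes, \cite{QSS} also gives normality and a quadratic Gr\"obner basis. Our arguments do not decide whether these two properties extend to all prime polyominoes. We also do not know whether the inequalities of Theorem~\ref{main} can be tested in polynomial time.

\end{document}
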